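\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\M{\mathcal{M}}
\def\K{\mathcal{K}}
\def\N{\mathcal{N}}
\def\eps{\varepsilon}
\def\diff{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\Jt{\widetilde{J}_\rho}

\begin{document}

\title{All scaling limits of the random boxes model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Poisson boxes in $\R^d$ whose edge lengths are independent, have finite means and lie in the domains of attraction of stable laws with arbitrary indices in $[1,2]$. The intensity tends to infinity and the edges shrink at arbitrary rates. We determine every scaling limit of the associated random field. This completes the planar phase diagram of Aurzada and Schwinn and extends it to all dimensions. If the indices take $m$ distinct values below two, there are $2m+1$ regimes. Equal indices can suppress a regime or produce sums of independent stable and Poisson fields. For power tails with distinct indices, we also find the optimal spaces of test measures.
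\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification:} 60G60 (primary); 60F05, 60G52, 60G55 (secondary).

\medskip
\noindent{\bf Keywords:} generalised random field, Poisson point process, random grain model, regular variation, stable random field.

\section{Introduction}
\subsection{Model}
Fix $d\ge1$ and put $[d]=\{1,\dots,d\}$. For $x\in\R^d$ and $u\in(0,\infty)^d$, let $B(x,u)=\prod_i[x_i-u_i/2,x_i+u_i/2]$. Let $U_1,\dots,U_d$ be independent positive random variables with finite means and tails $\bar F_i(t)=\PP(U_i>t)$. Our only further assumption is the usual domain of attraction condition. For each $i$, either
\begin{itemize}
\item $\bar F_i$ is regularly varying with index $-\gamma_i$, where $\gamma_i\in[1,2)$, or
\item $\E[U_i^2;U_i\le t]$ is slowly varying, in which case we set $\gamma_i=2$.
\end{itemize}
The second case contains all laws with finite variance.

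Given $\lambda>0$ and $\rho\in(0,1)^d$, put $V_i=\rho_iU_i$. Let $N_\rho$ be a Poisson random measure with intensity $\lambda\,\diff x\,\PP(V\in\diff u)$. For a finite signed measure $\mu$ on $\R^d$, set
$$
J_\rho(\mu)=\int\mu(B(x,u))\,N_\rho(\diff x,\diff u),\qquad \Jt(\mu)=J_\rho(\mu)-\E J_\rho(\mu).
$$
Finite means are needed here, since otherwise each point is covered by infinitely many boxes. The parameters $(\lambda,\rho)$ run along an arbitrary sequence with $\lambda\to\infty$ and $\rho_i\to0$ for all $i$. Unspecified limits are taken along this sequence. We want to find all limits of the renormalised field.

\subsection{Related work}
The model is due to Aurzada and Schwinn \cite{AS}; our comparisons refer to the arXiv version of their paper. They take $d=2$, $\rho_1=\rho_2$ and edge densities asymptotic to $u^{-\eta_i-1}$ with $1<\eta_1<2$ and $\eta_1<\eta_2$. They prove five limit theorems in this setting and a sixth for finite variances. Several planar cases remain untreated there. These include equal exponents, the range $\lambda\rho_1^{\eta_1}\to\infty$ when $\eta_2=2$, and the range $\rho_1^{-\eta_1}\ll\lambda\ll\rho_1^{-\eta_1-\eta_2}$ when $\eta_2<2$. Higher dimensions are mentioned as a possible extension. At low intensity their test measures have bounded, exponentially decaying densities, and they doubt that the decay is needed.

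Grains of a fixed shape with regularly varying volume were studied by Kaj et al.\ \cite{KLNS}, who found a Gaussian, a Poisson and a stable limit; see also Bierm\'e et al.\ \cite{BEK}. Anisotropic versions, still with one size variable per grain, appear in \cite{BDW,PS}. Kaj and Taqqu \cite{KT} and Breton and Dombry \cite{BD} give the grains heavy-tailed weights and obtain the Telecom process and related dependent stable fields. The thin edges of a box act as a weight, and our stable fields are analogues of theirs.

Our proofs reduce the problem to products of truncated heavy-tailed variables. For sums with a single truncated factor, see Chakrabarty and Samorodnitsky \cite{CS}. Untruncated products are treated by Breiman \cite{Br} for unequal indices, and by Embrechts and Goldie \cite{EG} and Cline \cite{Cl} for equal indices. Lemma~\ref{lem:transfer} below is a version of Breiman's argument.

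\subsection{Overview}
A set in a subscript denotes a product: $U_L=\prod_{i\in L}U_i$, $\rho_L=\prod_{i\in L}\rho_i$, and likewise for the quantities $T_i$, $W_i$, $q_i$ that we now define. Empty products equal one. Put
$$
T_i=1/\rho_i,\qquad W_i=U_i\wedge T_i,\qquad q_i=\E[V_i;V_i>1],\qquad p_L=\lambda q_L .
$$
Roughly, $p_L$ counts the boxes that meet the unit cube and are macroscopic in all directions of $L$. Let $\alpha_1<\dots<\alpha_m$ be the distinct values below two among the $\gamma_i$. Set $I_0=\emptyset$ and $I_k=\{i:\gamma_i\le\alpha_k\}$. Then $p_{I_0}\to\infty$ and $p_{I_k}/p_{I_{k-1}}\to0$. After passing to a subsequence, we are therefore in exactly one of the following $2m+1$ regimes.
\begin{itemize}
\item High intensity regime: $p_{I_m}\to\infty$. The limit is Gaussian.
\item Intermediate intensity regimes: $p_{I_k}\to a\in(0,\infty)$ for some $1\le k\le m$. The limit is a compensated Poisson integral.
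\item Low intensity regimes: $p_{I_{k-1}}\to\infty$ and $p_{I_k}\to0$ for some $1\le k\le m$. The limit is $\alpha_k$-stable if only one edge has index $\alpha_k$. In general, it is a sum of independent stable and Poisson fields.
\end{itemize}
In this terminology the Gaussian-lines regime of \cite{AS} has high intensity, and the Poisson-lines regime has intermediate intensity. All six theorems of \cite{AS} are special cases of the results below.

The main difficulty lies in equal indices. The product of the truncated edges then need not have a regularly varying tail on the relevant scale. We compare configurations of edge lengths having the same product. This shows that a contributing box cannot have one macroscopic edge and another edge of the same index and of medium size (Lemma~\ref{lem:types}).

Section~\ref{sec:main} states the results. Section~\ref{sec:prelim} provides the tools, and Section~\ref{sec:proofs} contains the proofs.

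\section{Main results}\label{sec:main}
We write $\xrightarrow{\M}$ for convergence of the finite-dimensional distributions of fields indexed by a space $\M$.

\begin{defi}
Let $\M$ consist of the measures $\mu(\diff x)=f(x)\diff x$ with finite Wiener amalgam norm
$$
\|f\|_*=\sum_{k\in\mathbb Z^d}\|f1_{k+[0,1)^d}\|_2 .
$$
Let $\M_c$ consist of those with compact support.
\end{defi}

The space $\M$ contains every density bounded by $C(1+|x|)^{-d-\eps}$. In particular, it contains the spaces $\M_L$ and $\M_P$ of \cite{AS}.

For $\gamma_i\in(1,2)$, let $\Pi_i$ be the measure on intervals $[x-u/2,x+u/2]$ given by $(\gamma_i-1)u^{-\gamma_i-1}\diff x\,\diff u$. For $\gamma_i=1$, let $\Pi_i$ be the unit mass at the interval $\R$. For $I\subseteq I_m$, an \emph{$I$-plate} is a product $D$ of intervals in the directions $i\in I$ and points in the other directions. We equip the $I$-plates with the product $\Pi_I$ of the measures $\Pi_i$, $i\in I$, and Lebesgue measure for the points. We write $\mu[D]$ for the integral of $f$ over $D$ with respect to $|I|$-dimensional Lebesgue measure. For $I=\emptyset$ this means $\mu[\{x\}]=f(x)$.

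Put
$$
\Psi(y)=e^{\ii y}-1-\ii y,\qquad \sigma_\alpha(\diff r)=\tfrac12\alpha(2-\alpha)r^{-\alpha-1}\diff r\quad(r>0),
$$
so that $\int(1\wedge r^2)\sigma_\alpha(\diff r)=1$. All limits are built from the linear random fields given by
\begin{align}
\log\E e^{\ii Z_I(\mu)}&=-\frac12\int\mu[D]^2\,\Pi_I(\diff D),\label{eq:Z}\\
\log\E e^{\ii Y_{I,a}(\mu)}&=a\int\E\Psi(U_{I^c}\,\mu[D])\,\Pi_I(\diff D),\label{eq:Y}\\
\log\E e^{\ii S_{I,\alpha}(\mu)}&=\iint\Psi(r\mu[D])\,\sigma_\alpha(\diff r)\,\Pi_I(\diff D),\qquad1<\alpha<2.\label{eq:S}
\end{align}
For $\alpha=1$ we replace $\Psi(ry)$ in \eqref{eq:S} by $\Psi_1(r,y)=e^{\ii ry}-1-\ii ry/(1+r^2)$. These fields are Gaussian, compensated Poisson and stable integrals, respectively. In particular, $S_{\emptyset,\alpha}$ is totally skewed stable white noise.

One equation gives the normalisations. For disjoint sets $I,K$ with $p_I>1$, let $z(I,K)$ be the unique solution $z$ of
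\begin{equation}\label{eq:z}
p_IR_K(z)=1,\qquad\text{where }R_K(z)=\E\big[1\wedge(W_K/z)^2\big].
\end{equation}

\subsection{High intensity regime}
\begin{thm}\label{thm:high}
Let $I=I_m$, $K=I^c$ and $p_I\to\infty$. With $z=z(I,K)$,
$$
\frac{\Jt(\cdot)}{\rho_{I^c}\,z}\xrightarrow{\M}Z_I(\cdot).
$$
If $\E U_K^2<\infty$, then $z^2\sim p_I\,\E U_K^2$.
\end{thm}

\subsection{Intermediate intensity regimes}
\begin{thm}\label{thm:inter}
Let $I=I_k$ with $1\le k\le m$, and let $p_I\to a\in(0,\infty)$. Then
$$
\frac{\Jt(\cdot)}{\rho_{I^c}}\xrightarrow{\M}Y_{I,a}(\cdot).
$$
\end{thm}

\subsection{Low intensity regimes}
In this section we fix $\alpha\in\{\alpha_1,\dots,\alpha_m\}$, put
$$
I=\{i:\gamma_i<\alpha\},\qquad K=\{i:\gamma_i=\alpha\},\qquad M=\{i:\gamma_i>\alpha\},
$$
and assume $p_I\to\infty$ and $p_{I\cup K}\to0$. The fields in a sum are independent.

\subsubsection{Index larger than one}
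\begin{thm}\label{thm:low}
Let $\alpha>1$ and $z=z(I,K)$.
\begin{enumerate}[(i)]
\item If $|K|=1$, or if $\E U_j^\alpha=\infty$ for all $j\in K$, then $p_I\PP(W_K>z)\to1-\alpha/2$ and
$$
\frac{\Jt(\cdot)}{\rho_{I^c}\,z}\xrightarrow{\M}(\E U_M^\alpha)^{1/\alpha}S_{I,\alpha}(\cdot).
$$
\item In general, suppose that $a_L=\lim p_{I\cup L}$ and $t_L=\lim T_L/z$ exist in $[0,\infty]$ for all $L\subseteq K$. Let $\mathcal L=\{L:a_L>0,\ 0<t_L<\infty\}$. Each $L\in\mathcal L$ satisfies $\emptyset\ne L\ne K$, $a_L<\infty$ and $\E U_{K\setminus L}^\alpha<\infty$. The number
\begin{equation}\label{eq:kappa}
\kappa=1-\sum_{L\in\mathcal L}a_L\int_{(0,\infty)^L}\E\Big[1\wedge\Big(t_LU_{K\setminus L}\prod_{j\in L}(1\wedge u_j)\Big)^2\Big]\prod_{j\in L}\frac{(\alpha-1)\,\diff u_j}{u_j^{\alpha+1}}
\end{equation}
is non-negative, and
$$
\frac{\Jt(\cdot)}{\rho_{I^c}\,z}\xrightarrow{\M}(\kappa\,\E U_M^\alpha)^{1/\alpha}S_{I,\alpha}(\cdot)+\sum_{L\in\mathcal L}t_LY_{I\cup L,a_L}(\cdot).
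$$
\end{enumerate}
\end{thm}

The next two remarks are verified in Section~\ref{sec:examples}.

\begin{rem}\label{rem:plane}
Let $d=2$, $\rho_1=\rho_2=\rho$ and $\bar F_i(t)\sim c_it^{-\eta_i}$, where $1<\eta_1<2$ and $\eta_1\le\eta_2$. Put $p=\lambda\rho^{\eta_1}$ and $p'=\lambda\rho^{\eta_1+\eta_2}$. Up to constant factors, we obtain the following additions to \cite{AS}.
\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll}
exponents&intensity&normalisation&limit\\\hline
$\eta_1<\eta_2<2$&$p\to\infty$, $p'\to0$&$\rho\,p^{1/\eta_2}$&$S_{\{1\},\eta_2}$\\
$\eta_2=2$&$p\to\infty$&$\rho\,(p\log(p\wedge\rho^{-2}))^{1/2}$&$Z_{\{1\}}$\\
$\eta_2>2$&$p\to\infty$ at any rate&$\rho\,p^{1/2}$&$Z_{\{1\}}$\\
$\eta_1=\eta_2$&$p'\to0$&$\rho^2(\lambda\log(\lambda\wedge(1/p')))^{1/\eta_1}$&$S_{\emptyset,\eta_1}$
\end{tabular}
\end{center}
Thus no line regime exists for equal power tails, even if the number of macroscopic lines tends to infinity.
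\end{rem}

\begin{rem}\label{rem:mix}
The Poisson terms in Theorem~\ref{thm:low} do occur. Let $d=2$ and $\bar F_1(t)=\bar F_2(t)\sim t^{-\alpha}(\log t)^{-2}$ with $1<\alpha<2$. Suppose that $\lambda q_1\to a\in(0,\infty)$. If $\rho_1=\rho_2$, then $\Jt/\rho_1\to Y_{\{1\},a}+Y_{\{2\},a}$. The limit is stable white noise on both sides of this scaling, that is, for $\lambda q_1\to0$ and for $\lambda q_1\to\infty$ with $\lambda q_1^2\to0$. If instead $\rho_2=o(\rho_1)$, every subsequential limit has both a non-zero white noise part and a non-zero Poisson part.
\end{rem}

\subsubsection{Index one}
Now $I=\emptyset$. The plates are whole affine subspaces. As usual for index one, the centring has to be adjusted.

\begin{thm}\label{thm:one}
Let $\alpha=1$, and suppose that $a_L=\lim p_L\in[0,\infty]$ exists for all $L\subseteq K$. Put
$$
b_L=\begin{cases}T_L\,z(L,K\setminus L),&a_L=\infty,\\ T_L,&0<a_L<\infty,\\ 0,&a_L=0,\end{cases}\qquad b=\max_{L\subseteq K}b_L,
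$$
and suppose that the limits $t_L=\lim b_L/b$ exist. Then there are real numbers $c_\rho$ such that
$$
\frac{\Jt(\mu)}{\rho_{[d]}\,b}+c_\rho\,\mu(\R^d)\xrightarrow{\M_c}\E U_M\sum_{L:\,a_L=\infty}t_LS_{L,1}(\mu)+\sum_{L:\,0<a_L<\infty}t_LY_{L,a_L}(\mu).
$$
For $|K|=1$ the limit is $\E U_M\,S_{\emptyset,1}$.
\end{thm}

Every sequence of parameters has a subsequence to which one of these four theorems applies. None of the limits is deterministic. The convergence of types theorem therefore shows that the list is complete.

\begin{cor}
Suppose that, after some deterministic centring and division by some positive numbers, $J_\rho$ converges on $\M_c$ to a non-deterministic field. Up to a positive factor and a deterministic shift, this field is one of the limits in Theorems~\ref{thm:high}, \ref{thm:inter}, \ref{thm:low} and \ref{thm:one}.
\end{cor}

\subsection{The optimal spaces for power tails}\label{sec:opt}
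Assume that $\bar F_i(t)\asymp t^{-\gamma_i}$ as $t\to\infty$ for all $i\in I$, which forces $\gamma_i>1$. Let $\theta(y)=y^2$ for $|y|\le1$ and $\theta(y)=2|y|-1$ otherwise. We consider three cases and attach a function $\Theta$ to each.
\begin{enumerate}[(a)]
\item Theorem~\ref{thm:high} with $\E U_K^2<\infty$. Here $\Theta(y)=y^2$.
\item Theorem~\ref{thm:inter}. Here $\Theta(y)=\E\theta(U_{I^c}y)$.
\item Theorem~\ref{thm:low} with $K=\{j\}$ and $\bar F_j(t)\asymp t^{-\alpha}$. Here $\Theta(y)=|y|^\alpha$.
\end{enumerate}
These cases include every regime treated in \cite{AS}.

\begin{defi}
For $u\in(0,\infty)^I$, let $\ell_u$ be $|I|$-dimensional Lebesgue measure on the $I$-plate with centre $0$ and edge lengths $u$. Let $\M_\Theta$ consist of the finite signed measures $\mu$ such that every $\mu*\ell_u$ has a density $g_u$ and
$$
\N(\mu):=\int\Theta(\mu[D])\,\Pi_I(\diff D)<\infty .
$$
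Here $\mu[D]=g_u(x)$ for the plate with centre $x$ and edge lengths $u$.
\end{defi}

The map $u\mapsto\mu*\ell_u$ is continuous in total variation, so $g_u(x)$ has a jointly measurable version. The space $\M_\Theta$ is precisely the domain on which the relevant integral among \eqref{eq:Z}--\eqref{eq:S} converges absolutely.

\begin{thm}\label{thm:opt}
In each of the cases (a)--(c), the convergence holds on all of $\M_\Theta$. If $n_\rho$ denotes the normalisation, then $\E|\Jt(\mu)|/n_\rho\to\infty$ for every finite signed measure $\mu\notin\M_\Theta$.
\end{thm}

In the points regime of \cite{AS}, the optimal space is thus $L^1\cap L^{\gamma_1}$. In their high and intermediate regimes, $\M_\Theta$ contains their space $\M^{\gamma_1,\gamma_2}$, on which \eqref{eq:Z} is finite. For Gaussian lines it contains singular measures, for example $\mu_1(\diff x_1)1_{[0,1]}(x_2)\diff x_2$ with $\mu_1\ge0$ singular and $\iint|x-y|^{1-\gamma_1}\mu_1(\diff x)\mu_1(\diff y)<\infty$.

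Theorem~\ref{thm:opt} is false for general regularly varying tails; see Section~\ref{sec:examples}. We do not determine the largest space outside the cases (a)--(c).

\subsection{Statistical properties}
The following facts can be read off from \eqref{eq:Z}--\eqref{eq:S}.

\paragraph{Covariance.} Evaluated at Lebesgue measure on $\prod_i[0,x_i]$, the limit in Theorem~\ref{thm:high} is a multiple of the fractional Brownian sheet with Hurst indices $(3-\gamma_i)/2$. If $\E U_{I^c}^2<\infty$, the covariance of $Y_{I,a}$ is $a\,\E U_{I^c}^2$ times that of $Z_I$.

\paragraph{Translation and dilation.} All limits are translation invariant. Let $X=S_{I,\alpha}$ with $\alpha>1$, or let $X=Z_I$ and $\alpha=2$. If each $\mu$ is replaced by its image under $x\mapsto(c_ix_i)_i$ with $c_i>0$, then $X$ is multiplied in law by
$$
\prod_{i\in I}c_i^{(1-\gamma_i)/\alpha}\prod_{i\notin I}c_i^{1/\alpha-1}.
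$$

\section{Preliminaries and technical tools}\label{sec:prelim}
Constants $c,C$ do not depend on $(\lambda,\rho)$, and estimates are claimed for all sufficiently small $\rho$. Put
$$
h(y)=|y|\wedge y^2,\qquad w(u)=\prod_{i=1}^d(1\vee u_i),\qquad v_L(u)=\prod_{i\in L}(1\wedge u_i).
$$
We embed $[0,\infty]^L$ in $[0,\infty]^d$ by setting the other coordinates to zero. We write $u^L$ for the projection of $u$ onto $[0,\infty]^L$.

\subsection{Spaces of signed measures}
For a function $f$ of one variable and $0<u<\infty$, put
$$
\K_uf(\xi)=\frac1{1\wedge u}\int_{|y-(1\vee u)\xi|\le u/2}f(y)\,\diff y .
$$
Put also $\K_0f=f$ and $\K_\infty f=1_{(-1/2,1/2)}\int f$. For $u\in[0,\infty]^d$, let $\K_u$ act as $\K_{u_i}$ in the $i$th variable. For $\mu\in\M$ with density $f$ and $s\ge0$, define
$$
H(s,u)=\int\Psi(s\K_uf(\xi))\,\diff\xi,\qquad H_1(s,u)=\int\Psi_1(s,\K_uf(\xi))\,\diff\xi .
$$

\begin{lem}\label{lem:H}
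The function $H$ is continuous on $[0,\infty)\times[0,\infty]^d$, and $|H(s,u)|\le Ch(s)$. The function $H(s,u)/s^2$ extends continuously to $s=0$ with value $-\frac12\|\K_uf\|_2^2$. Moreover,
\begin{equation}\label{eq:H1}
H_1(s,u)=H(s,u)+\ii\,\frac{s^3}{1+s^2}\,\mu(\R^d).
\end{equation}
If $\mu\in\M_c$, then $|H_1(s,u)|\le C(1\wedge s^2)$.
\end{lem}
\begin{proof}
In one variable, $\K_u$ preserves integrals and contracts $L^1$. For $u\le1$ it contracts $L^2$. For $u\ge1$ we have $\|\K_uf\|_\infty\le\|f\|_1$, so $\|\K_uf\|_2\le\|f\|_1$. The latter is at most $\|f\|_2$ if $f$ is supported in a unit interval. Apply this in each variable to the restrictions of $f$ to unit cubes. We get
\begin{equation}\label{eq:K}
\|\K_uf\|_1\le\|f\|_*,\qquad\|\K_uf\|_2\le\|f\|_*,\qquad u\in[0,\infty]^d.
\end{equation}
If $f$ has compact support, then all $\K_uf$ are supported in one compact set. If $f$ is also continuous, they are uniformly bounded, and $\K_uf(\xi)$ is continuous in $u$ whenever $|\xi_i|\ne1/2$ for all $i$. Such $f$ are dense for $\|\cdot\|_*$. By \eqref{eq:K}, the map $u\mapsto\K_uf$ is therefore continuous into $L^1\cap L^2$ for every $\mu\in\M$.

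The claims about $H$ now follow from $|\Psi(y)-\Psi(y')|\le|y-y'|\min(2,|y|+|y'|)$ and $\Psi(y)\sim-y^2/2$ as $y\to0$. Identity \eqref{eq:H1} holds because $\int\K_uf=\mu(\R^d)$. It gives the bound on $H_1$ for $s\le1$. For $s>1$ we use the common compact support.
\end{proof}

\subsection{Existence of the random fields}
The substitution $x_i=(1\vee u_i)\xi_i$ gives $\mu(B(x,u))=v_{[d]}(u)\K_uf(\xi)$ and $\diff x=w(u)\diff\xi$. Note also that $1\wedge V_i=\rho_iW_i$. For a partition $I,K,M$ of $[d]$ with $I\subseteq I_m$ and for $z>0$, we obtain
\begin{align}
\log\E\exp\Big(\ii\frac{\Jt(\mu)}{\rho_{I^c}z}\Big)&=\lambda\,\E\big[w(V)H(v_I(V)W_{I^c}/z,V)\big]\notag\\
&=q_I^{-1}\,\E\big[w(V^{I\cup M})\,\Phi_\rho(v_I(V)W_M,V^{I\cup M})\big],\label{eq:cf}
\end{align}
where
\begin{equation}\label{eq:Phi}
\Phi_\rho(y,u)=p_I\,\E\big[w(V^K)H(yW_K/z,u+V^K)\big],\qquad y>0,\ u\in[0,\infty]^{I\cup M}.
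\end{equation}

Let $\pi_i(\diff u)=(\gamma_i-1)(1\vee u)u^{-\gamma_i-1}\diff u$ if $1<\gamma_i<2$, and let $\pi_i=\delta_\infty$ if $\gamma_i=1$. Put $\pi_I=\bigotimes_{i\in I}\pi_i$. The same substitution shows that, for $g(0)=0$,
\begin{equation}\label{eq:plates}
\int g(\mu[D])\,\Pi_I(\diff D)=\iint g\big(v_I(u)\K_uf(\xi)\big)\,\diff\xi\,\pi_I(\diff u).
\end{equation}
We have $\int v_I^\beta\diff\pi_I<\infty$ if $\beta>\gamma_i$ for all $i\in I$. Hence \eqref{eq:Z} is finite by \eqref{eq:K}. For such $\beta\in[1,2]$ we also get
\begin{equation}\label{eq:exist}
\int h(r\mu[D])\,\Pi_I(\diff D)\le C\int h(rv_I(u))\,\pi_I(\diff u)\le Cr^\beta .
\end{equation}
This gives the existence of $Y_{I_k,a}$. Taking $\beta=\alpha\pm\eps$, it also gives that of $S_{I,\alpha}$ in Theorem~\ref{thm:low}. In Theorem~\ref{thm:one} the measures $\pi_L$ are point masses, and the fields exist by Lemma~\ref{lem:H} and the finiteness of the means. The Poisson terms in Theorem~\ref{thm:low} are dealt with in its proof.

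\subsection{Further useful lemmas}
We use the following standard facts; see \cite[Sections 1.5 and 1.6]{BGT} and \cite[Section VIII.9]{Fe}. All positive moments of $U_i$ of order less than $\gamma_i$ are finite. If $\gamma_i<2$, then $\E[U_i;U_i>t]$ is regularly varying with index $1-\gamma_i$. In this case, for $\beta>\gamma_i$ and $t\to\infty$,
\begin{equation}\label{eq:kar}
\frac{t\bar F_i(t)}{\E[U_i;U_i>t]}\to\frac{\gamma_i-1}{\gamma_i},\qquad\frac{\E[U_i^\beta;U_i\le t]}{t^\beta\bar F_i(t)}\to\frac{\gamma_i}{\beta-\gamma_i}.
\end{equation}
Potter's bound states that $\bar F_i(yt)\le C_\eps\,y^{-\alpha}(y^\eps\vee y^{-\eps})\bar F_i(t)$ for $\alpha=\gamma_i<2$, $\eps>0$ and $t,yt\ge1$. If $\gamma_i=2$, then
\begin{equation}\label{eq:two}
\omega_i(t):=\frac{t\,\E[U_i;U_i>t]}{\E[U_i^2;U_i\le t]}\to0\qquad(t\to\infty).
\end{equation}

The first lemma reduces every limit theorem to a statement about the edges in $K$.

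\begin{lem}\label{lem:transfer}
Let $0\le\beta\le\beta'\le2$. Assume $\gamma_i<\beta$ for $i\in I$ and $\gamma_j>\beta'\vee1$ for $j\in M$. Let $\Phi_\rho$ be continuous functions on $(0,\infty)\times[0,\infty]^{I\cup M}$ that converge locally uniformly to $\Phi$ and satisfy $|\Phi_\rho(y,u)|\le C(y^\beta+y^{\beta'})$. Then the right-hand side of \eqref{eq:cf} converges to
$$
\int\E\,\Phi(v_I(u)U_M,u)\,\pi_I(\diff u).
$$
\end{lem}
\begin{proof}
Let $i\in I$. By \eqref{eq:kar},
$$
\frac{\E[V_i^\beta;V_i\le y]}{q_i}\to\frac{\gamma_i-1}{\beta-\gamma_i}\,y^{\beta-\gamma_i},\qquad\frac{\E[V_i;V_i>y]}{q_i}\to y^{1-\gamma_i}\qquad(y>0).
$$
So the finite measures $q_I^{-1}\E[w(V^I)v_I(V)^\beta;V^I\in\cdot\,]$ converge weakly on $[0,\infty]^I$ to $v_I^\beta\pi_I$. The limit does not charge $\{v_I=0\}$.

Condition on $(U_j)_{j\in M}$. Then $V^M\to0$, and eventually $W_M=U_M$ and $w(V^M)=1$. The functions $u\mapsto v_I(u)^{-\beta}\Phi_\rho(v_I(u)W_M,u+V^M)$ are uniformly bounded and converge locally uniformly on $\{v_I>0\}$. This gives convergence of the conditional expectations. These are dominated by
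$$
Cw(V^M)(W_M^\beta+W_M^{\beta'})\le C\prod_{j\in M}\big(1+U_j^{\beta'\vee1}\big),
$$
which is integrable.
\end{proof}

\begin{lem}\label{lem:z}
If $p_I\to\infty$, then $z(I,K)\to\infty$. If also $K\subseteq I_m$ and $p_{I\cup K}\to0$, then $z(I,K)/T_K\to0$.
\end{lem}
\begin{proof}
For fixed $t$, the numbers $R_K(t)$ stay away from zero, since $W_j\ge U_j\wedge1$. This gives the first claim. By \eqref{eq:kar}, $\E(1\wedge V_j)^2\le Cq_j$ for $j\in I_m$. So $p_IR_K(\delta T_K)\le C\delta^{-2}p_{I\cup K}\to0$ for each $\delta>0$, which gives the second.
\end{proof}

In the next two lemmas, $K$ is any non-empty set of edges with a common index $\alpha\in[1,2)$.

\begin{lem}\label{lem:potter}
For $\eps\in(0,1)$ there is a constant $C$ such that, for all $1\le z\le T_K$ and $y>0$,
$$
\PP(W_K>yz)\le C(y^{-\alpha-\eps}+y^{-\alpha+\eps})R_K(z).
$$
\end{lem}
\begin{proof}
Choose an integer $k_0\ge1$ such that $\PP(2^{k-1}<U_j\le2^k)\asymp\bar F_j(2^k)$ for $k\ge k_0$ and $j\in K$. The variable $\nu_j=k_0\vee\lceil\log_2W_j\rceil$ takes the values $k_0,\dots,\lceil\log_2T_j\rceil$. We have $\PP(\nu_j=k)\asymp\bar F_j(2^k)$ uniformly on this range, including both end points.

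Let $\nu=\sum_{j\in K}\nu_j$, and let $k,k'$ be possible values of $\nu$. Each possible value of the vector $(\nu_j)$ with sum $k'$ can be turned into one with sum $k$ by moving coordinates in one direction only. Fix such a map. By Potter's bound, the probability of a vector is at most $C2^{-\alpha(k'-k)+\eps|k'-k|/2}$ times that of its image. Each image has at most $(1+|k'-k|)^{|K|}$ preimages. Therefore
$$
\PP(\nu=k')\le C2^{-\alpha(k'-k)+\eps|k'-k|}\,\PP(\nu=k).
$$
As $1\le z\le T_K$, we can choose $k$ with $2^k\asymp z$. Sum over all $k'$ with $2^{k'}>yz$ and use $W_K\le2^\nu$. This gives the claim with $\PP(\nu=k)$ in place of $R_K(z)$.

Finally, $\PP(W_j>2^{\nu_j-1}\mid\nu_j)\ge c$; this probability is one unless $\nu_j=k_0$. Hence $\PP(\nu=k)\le C\,\PP(W_K>2^{k-|K|})\le CR_K(z)$.
\end{proof}

Now let $p>0$ and $z$ depend on $(\lambda,\rho)$, with
\begin{equation}\label{eq:pz}
z\to\infty,\qquad z/T_K\to0,\qquad pR_K(z)\le1 .
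\end{equation}
On $\mathcal X=(0,\infty)\times[0,\infty]^K\times[0,\infty]^K$, with coordinates $(r,e,u)$, consider the measures
$$
\Gamma_\rho=p\,\PP\big((W_K/z,U^K,V^K)\in\cdot\,\big).
$$
Lemma~\ref{lem:potter} gives
\begin{equation}\label{eq:tail}
\Gamma_\rho(r>y)\le C(y^{-\alpha-\eps}+y^{-\alpha+\eps}),\qquad y>0.
\end{equation}
In particular, $(\Gamma_\rho)$ is vaguely relatively compact. Let $g(r)=1\wedge r^2$, or let $g=h$ and $\alpha>1$. Integrating \eqref{eq:tail} with small $\eps$ gives
\begin{equation}\label{eq:ui}
\int g(yr)\,\diff\Gamma_\rho\le C(y^{\alpha-\eps}+y^{\alpha+\eps}),\qquad\lim_{A\to\infty}\sup_\rho\int_{r\notin[1/A,A]}g(r)\,\diff\Gamma_\rho=0 .
\end{equation}
At a point of $\mathcal X$, call the edge $j$ \emph{short} if $0<e_j<\infty$, \emph{long} if $u_j>0$, and \emph{medium} if $e_j=\infty$ and $u_j=0$.

\begin{lem}\label{lem:types}
Assume \eqref{eq:pz}, and let $\Gamma$ be a vague subsequential limit of $(\Gamma_\rho)$.
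\begin{enumerate}[(i)]
\item $\Gamma$-almost everywhere, each edge has exactly one of the three types.
\item On the set where some edge is medium, $\Gamma$ is the product of $\sigma_\alpha(\diff r)$ and a finite measure in $(e,u)$.
\item $\Gamma$-almost everywhere on that set, no edge is long.
\end{enumerate}
\end{lem}
\begin{proof}
We use that $\Gamma(O)\le\liminf\Gamma_\rho(O)$ for open $O$, along the subsequence.

(i) The open set $\{e_j<A,\,u_j>1/A\}$ is eventually $\Gamma_\rho$-null. So no edge is both short and long. For $\delta,\delta'\in(0,1)$,
$$
\Gamma_\rho(r>\delta,\,e_j<\delta')\le p\,\PP(U_j<\delta')\,\PP(W_{K\setminus\{j\}}>\delta z)\le\frac{\PP(U_j<\delta')}{\PP(U_j\ge1)}\,\Gamma_\rho(r>\delta).
$$
Letting $\delta'\to0$ shows that $\Gamma(e_j=0)=0$.

(ii) Let $E_j$ be the set where $j$ is medium. Choose a continuous $\chi:[0,\infty]\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty]$. The continuous functions $\chi_A=\chi(Ar/e_j)\chi(Au_j/r)$ tend pointwise to $1_{E_j}$ as $A\to\infty$. Let $\psi\ge0$ be a continuous function of $(e_i,u_i)_{i\ne j}$. Let $\phi\in C_c(0,\infty)$ be non-negative with $\int\phi\,\diff\sigma_\alpha=1$.

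Put $\zeta=z/W_{K\setminus\{j\}}$, which is independent of $U_j$. If $A>\max\operatorname{supp}\phi$, then
$$
\int\phi\,\psi\,\chi_A\,\diff\Gamma_\rho=p\,\E\big[\phi(U_j/\zeta)\,\psi\,\chi(A/\zeta)\,\chi(A\rho_j\zeta)\big].
$$
Indeed, both integrands vanish unless $U_j<T_j$, and in that case $r=U_j/\zeta$. Only $\zeta>A$ contributes on the right. By regular variation, $\E\phi(U_j/y)/\bar F_j(y)\to2/(2-\alpha)$ as $y\to\infty$. So, for two choices of $\phi$, the integrals agree up to a factor that tends to one as $A\to\infty$, uniformly in $\rho$.

Let first $\rho\to0$ and then $A\to\infty$. We find that $\int_{E_j}\phi\psi\,\diff\Gamma$ does not depend on $\phi$. Since $(e_j,u_j)$ is constant on $E_j$, this is the product form on $E_j$. The sets $E_j$ are defined through $(e,u)$ alone, so the product form holds on their union.

(iii) Fix $i\ne j$, $\delta\in(0,1)$ and an integer $n$. For $A>2^n$, put
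$$
O_A=\{1<r<2,\ u_i>\delta,\ e_j>A,\ u_j<1/A\}.
$$
Now let $\zeta=z/(T_iW_{K\setminus\{i,j\}})$, so that $r=(1\wedge V_i)W_j/\zeta$. Let $G$ be the event $\{\delta A/2<\zeta<T_j/A\}$. On $O_A$ we have $\zeta<U_j<2\zeta/\delta$, and hence $G$ occurs. Thus
$$
\Gamma_\rho(O_A)\le p\,\bar F_i(\delta T_i)\,\E[\bar F_j(\zeta);G].
$$
We compare this with the events
$$
G\cap\{2^{-l}<V_i\le2^{1-l},\ U_j>2^l\zeta\},\qquad l=1,\dots,n.
$$
They are disjoint. Each implies $r>1$, because $2^l\zeta<T_j$ on $G$. We have
$$
\PP(2^{-l}<V_i\le2^{1-l})\sim(1-2^{-\alpha})2^{l\alpha}\bar F_i(T_i),\qquad\bar F_j(2^ly)\sim2^{-l\alpha}\bar F_j(y)\quad(y\to\infty).
$$
The powers $2^{\pm l\alpha}$ cancel. For $A$ large and $\rho$ small, each event therefore has probability at least $\frac14\bar F_i(T_i)\E[\bar F_j(\zeta);G]$. Since $\Gamma_\rho(r>1)\le1$, it follows that $\Gamma(O_A)\le4\delta^{-\alpha}/n$.

Every $O_A$ contains $E_j\cap\{1<r<2,\,u_i>\delta\}$, and $n$ is arbitrary. So this set is $\Gamma$-null. By (ii), the restriction on $r$ can be dropped. Finally let $\delta\to0$.
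\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
All fields are linear in $\mu$. It is therefore enough to find the limit of \eqref{eq:cf} for each single $\mu$.

\subsection{Intermediate intensity regimes}
\begin{proof}[Proof of Theorem~\ref{thm:inter}]
Take $K=\emptyset$, $M=I^c$ and $z=1$ in \eqref{eq:cf}. Then $\Phi_\rho=p_IH\to aH$. Choose $\beta\in(\alpha_k,2)$ below all $\gamma_j$ with $j\in M$. Since $|H(y,u)|\le Cy^\beta$, Lemma~\ref{lem:transfer} applies with $\beta'=\beta$. The limit is $a\int\E H(v_I(u)U_{I^c},u)\,\pi_I(\diff u)$, which equals \eqref{eq:Y} by \eqref{eq:plates}.
\end{proof}

\subsection{High intensity regime}
\begin{proof}[Proof of Theorem~\ref{thm:high}]
\emph{Step 1.} For the moment, let $z\to\infty$ be arbitrary. Put $r=W_K/z$ and $\widehat R(z)=\E[w(V^K)h(r)]$. Let $\Q$ be the probability measure with density
$$
\frac{w(V^K)h(r)}{\widehat R(z)}=\frac{U_K(W_K\wedge z)}{z^2\widehat R(z)}.
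$$
We claim that $V^K\to0$ and $r\to0$ in $\Q$-probability. This is trivial for $K=\emptyset$.

Let $j\in K$. Under $\Q$ and given the other edges, the law of $U_j$ is its original law weighted by $U_j(1\wedge U_j/y)$, where $y=T_j\wedge(z/W_{K\setminus\{j\}})$. For $\delta\in(0,1)$ and large $t\ge\delta y$, we get
\begin{equation}\label{eq:cond}
\Q(U_j>t\mid U_i,\,i\ne j)\le\frac{\E[U_j;U_j>t]}{(\delta/t)\,\E[U_j^2;U_j\le t]}=\frac{\omega_j(t)}\delta .
\end{equation}
The choice $t=\delta T_j$ and \eqref{eq:two} show that $V_j\to0$. If $r>\delta$, then the largest of the $W_j$, $j\in K$, exceeds
$$
t=\max\big(\delta z/W_{K\setminus\{j\}},\,(\delta z)^{1/|K|}\big).
$$
This threshold depends only on the other edges and is at least $\delta y$. So \eqref{eq:cond} gives $\Q(r>\delta)\le\delta^{-1}\sum_j\sup\{\omega_j(t):t\ge(\delta z)^{1/|K|}\}\to0$. This proves the claim.

By bounded convergence,
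\begin{equation}\label{eq:ratios}
\frac{R_K(z)}{\widehat R(z)}=\E_\Q\frac{1\wedge r^2}{w(V^K)h(r)}\to1,\qquad\frac{\widehat R(2z)}{\widehat R(z)}=\E_\Q\frac{h(r/2)}{h(r)}\to\frac14 .
\end{equation}

\emph{Step 2.} Now let $z=z(I,K)$ and $M=\emptyset$. Lemma~\ref{lem:z} and \eqref{eq:ratios} give $p_I\widehat R(z)\to1$. By Step~1 and Lemma~\ref{lem:H},
$$
\Phi_\rho(y,u)=p_I\widehat R(z)\,\E_\Q\frac{H(yr,u+V^K)}{h(r)}\to-\frac{y^2}2\|\K_uf\|_2^2
$$
locally uniformly. Moreover, $|\Phi_\rho(y,u)|\le C\widehat R(z/y)/\widehat R(z)$. This is at most $Cy^2$ for $y\ge1$.

Fix $\beta\in(1,2)$ above all $\gamma_i$ with $i\in I$. Since \eqref{eq:ratios} holds for every sequence tending to infinity, eventually $\widehat R(2z')\le2^{-\beta}\widehat R(z')$ for all $z'\ge z$. Iteration gives $|\Phi_\rho(y,u)|\le Cy^\beta$ for $y\le1$. Lemma~\ref{lem:transfer} with $\beta'=2$ and \eqref{eq:plates} now yield \eqref{eq:Z}.

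The last assertion follows from $z^2=p_I\E[z^2\wedge W_K^2]$.
\end{proof}

\subsection{Low intensity regimes}
\subsubsection{Index larger than one}
\begin{proof}[Proof of Theorem~\ref{thm:low}]
We begin with (ii). By Lemma~\ref{lem:z}, condition \eqref{eq:pz} holds with $p=p_I$. It suffices to prove the claim along subsequences on which $\Gamma_\rho\to\Gamma$ vaguely.

\emph{Step 1: the measure $\Gamma$.} By Lemma~\ref{lem:types}, the part of $\Gamma$ with a medium edge has $(r,u)$-marginal $\kappa'\sigma_\alpha\otimes\delta_0$ for some $\kappa'\ge0$. The rest is carried by the open sets $O_L$, $L\subseteq K$, on which the edges in $L$ are long and the others are short. These sets are disjoint up to null sets.

On a compact subset of $O_L$, eventually
$$
r=(T_L/z)\,v_L(V)\,U_{K\setminus L},
$$
and $r$, $v_L(V)$ and $U_{K\setminus L}$ stay away from $0$ and $\infty$. Hence $\Gamma(O_L)=0$ if $t_L\in\{0,\infty\}$. By \eqref{eq:pz}, this includes $L=\emptyset$ and $L=K$.

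Let $0<t_L<\infty$. By \eqref{eq:kar}, $q_j^{-1}\PP(V_j\in\diff u)\to(\alpha-1)u^{-\alpha-1}\diff u$ vaguely on $(0,\infty]$. So the $(r,u)$-marginal of $\Gamma$ on $O_L$ is $a_L$ times the image of $(w^{-1}\pi_L)\otimes\PP$ under the map to $(t_Lv_L(u)U_{K\setminus L},u)$. As $\Gamma$ is finite on compact sets, $a_L<\infty$.

By \eqref{eq:z} and \eqref{eq:ui}, $\int(1\wedge r^2)\diff\Gamma=1$. Hence $\kappa'=\kappa$, and the integrals in \eqref{eq:kappa} are finite. For $y\ge1$ and $L\ne\emptyset$,
$$
\int\big(1\wedge(yv_L(u))^2\big)\,w(u)^{-1}\pi_L(\diff u)\ge cy^\alpha .
$$
To see this, restrict one coordinate to $(1/y,\infty)$ and the others to $(1,\infty)$. It follows that $\E U_{K\setminus L}^\alpha<\infty$ for $L\in\mathcal L$.

\emph{Step 2: the functions $\Phi_\rho$.} We have $\Phi_\rho(y,u')=\int w(u)H(yr,u'+u)\,\diff\Gamma_\rho$. Given $(W_j)_{j\in K}$, the variables $1\vee V_j$ are independent. Each one equals $1$ or has the law of $V_j$ given $V_j\ge1$. Since $\alpha>1$,
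$$
\frac{\E[V_j;V_j>A]}{\PP(V_j\ge1)}\to\frac\alpha{\alpha-1}A^{1-\alpha},\qquad A\ge1 .
$$
Thus \eqref{eq:ui}, with $g=h$, remains true for the measures $w\Gamma_\rho$. In addition, the contribution of $\{\max_ju_j>A\}$ to $\int wh(r)\,\diff\Gamma_\rho$ has upper limit at most $CA^{1-\alpha}$.

It follows that $|\Phi_\rho(y,u')|\le C(y^{\alpha-\eps}+y^{\alpha+\eps})$. Vague convergence and the uniform continuity of $H$ on compact sets show that $\Phi_\rho$ converges locally uniformly to
\begin{align*}
\Phi(y,u')={}&\kappa y^\alpha\int H(r,u')\,\sigma_\alpha(\diff r)\\
&+\sum_{L\in\mathcal L}a_L\int\E H\big(yt_Lv_L(u)U_{K\setminus L},u'+u\big)\,\pi_L(\diff u).
\end{align*}

\emph{Step 3: conclusion.} Apply Lemma~\ref{lem:transfer} with $\beta=\alpha-\eps$ and $\beta'=\alpha+\eps$ for small $\eps$. The limit of \eqref{eq:cf} is
\begin{align*}
&\kappa\,\E U_M^\alpha\iint H(rv_I(u),u)\,\sigma_\alpha(\diff r)\,\pi_I(\diff u)\\
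&\qquad+\sum_{L\in\mathcal L}a_L\int\E H\big(t_Lv_{I\cup L}(u)U_{(I\cup L)^c},u\big)\,\pi_{I\cup L}(\diff u).
\end{align*}
By Fatou's lemma, $\int wh(yr)\,\diff\Gamma\le C(y^{\alpha-\eps}+y^{\alpha+\eps})$. So the integrals above remain finite when $H(s,u)$ is replaced by $h(s)$. By the first inequality in \eqref{eq:exist}, the fields $Y_{I\cup L,a_L}$ exist. Now \eqref{eq:plates} identifies the limit and proves (ii).

Under the assumptions of (i), $\mathcal L$ is empty along every subsequence to which (ii) applies. Then $\kappa=1$, and $p_I\PP(W_K>z)\to\sigma_\alpha((1,\infty))=1-\alpha/2$. The limits do not depend on the subsequence, so (i) follows.
\end{proof}

\subsubsection{Index one}
\begin{proof}[Proof of Theorem~\ref{thm:one}]
\emph{Step 1: a decomposition.} Use \eqref{eq:cf} with $I=\emptyset$ and $z=b$. By \eqref{eq:H1}, replacing $H$ by $H_1$ in \eqref{eq:Phi} amounts to adding $c'_\rho\mu(\R^d)$ to the field, where $c'_\rho$ is finite and does not depend on $\mu$. We make this replacement. Next, we expand
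$$
w(V^K)=\sum_{L\subseteq K}\prod_{j\in L}(V_j-1)_+ .
$$
For $j\in K$, \eqref{eq:kar} gives $\bar F_j(T_j)=o(q_j)$. Hence $\E(V_j-1)_+\sim q_j$. Let $\widehat V_j$ have the law of $V_j$ weighted by $(V_j-1)_+$, independently of everything else. Then $\widehat V_j>1$. Also $\widehat V_j\to\infty$ in probability, because $\E[(V_j-1)_+;V_j\le A]\le A\bar F_j(T_j)$. Up to constant factors tending to one, $\Phi_\rho$ is the sum over $L\subseteq K$ of
$$
\Phi_\rho^L(y,u)=p_L\,\E H_1\big(yT_LW_{K\setminus L}/b,\ u+\widehat V^L+V^{K\setminus L}\big).
$$
Recall that $|H_1(s,u)|\le C(1\wedge s^2)$. If $a_L<\infty$, the functions $\Phi^L_\rho$ are therefore uniformly bounded. They converge locally uniformly to $a_L\E H_1(yt_LU_{K\setminus L},u+\infty^L)$.

\emph{Step 2: the terms with $a_L=\infty$.} Since $a_K=0$, we have $L\ne K$. By Lemma~\ref{lem:z}, $b/T_K\to0$. Hence \eqref{eq:pz} holds for the set $K\setminus L$ with $p=p_L$ and $z=b/T_L\ge z(L,K\setminus L)$. Let $\Gamma$ be a subsequential limit of the corresponding measures $\Gamma_\rho$.

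For $i\in K\setminus L$, $L'=L\cup\{i\}$ and $\delta\in(0,1)$,
\begin{align*}
\Gamma_\rho(r>\delta,\,u_i>\delta)&\le p_L\bar F_i(\delta T_i)\,\PP(T_{L'}W_{K\setminus L'}>\delta b)\\
&\le\frac{\bar F_i(\delta T_i)}{\delta^2q_i}\cdot p_{L'}R_{K\setminus L'}(b/T_{L'}).
\end{align*}
The first factor tends to zero. The second is bounded: by $p_{L'}$ if $a_{L'}<\infty$, and by one if $a_{L'}=\infty$, since $b\ge b_{L'}$. So, $\Gamma$-almost everywhere, no edge is long. Not all edges can be short, because $z\to\infty$. By Lemma~\ref{lem:types}, the $(r,u)$-marginal of $\Gamma$ is $\kappa\sigma_1\otimes\delta_0$ for some $\kappa\ge0$.

By \eqref{eq:ui}, $p_LR_{K\setminus L}(tb/T_L)\to\kappa/t$ for each $t>0$. The left-hand side decreases in $t$ and equals one at $t=b_L/b$. Hence $\kappa=t_L$. Using \eqref{eq:ui} again, we get $|\Phi^L_\rho(y,u)|\le C(1+y^{1+\eps})$ and, locally uniformly,
$$
\Phi_\rho^L(y,u)\to t_L\,y\int H_1(r,u+\infty^L)\,\sigma_1(\diff r).
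$$

\emph{Step 3: conclusion.} Lemma~\ref{lem:transfer} with $\beta=0$ and $\beta'=1+\eps$ gives the limiting exponent
$$
\E U_M\sum_{a_L=\infty}t_L\int H_1(r,\infty^L)\,\sigma_1(\diff r)+\sum_{0<a_L<\infty}a_L\,\E H_1(t_LU_{L^c},\infty^L).
$$
We compare it with the exponent of the asserted limit through \eqref{eq:plates}. In the first sum we rescale $r$, and in the second we use \eqref{eq:H1}. The difference is $\ii c'\mu(\R^d)$ with a real constant $c'$ that does not depend on $\mu$. We absorb this constant in $c_\rho$.
\end{proof}

\subsection{The optimal spaces for power tails}
\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Write $X$ for the limit and $n_\rho=\rho_{I^c}z$, with $z=1$ in case (b). The functions $\theta$ and $\Theta$ are even and convex. We have $h\le\theta\le2h$ and
\begin{equation}\label{eq:sub}
\Theta(y+y')\le2\Theta(y)+2\Theta(y').
\end{equation}
In particular, $\M_\Theta$ is a linear space. Let $(\phi_\eps)$ be a standard smooth, compactly supported mollifier and put $\mu_\eps=\mu*\phi_\eps$. Then $\mu_\eps\in\M$ for every finite signed measure $\mu$, because the translates of $\phi_\eps$ have bounded norm $\|\cdot\|_*$.

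\emph{Step 1: domination.} We show that, for $\mu\in\M_\Theta$,
\begin{equation}\label{eq:dom}
\lambda\,\E\int\theta\big(\mu(B(x,V))/n_\rho\big)\,\diff x\le C\N(\mu),
\end{equation}
with $C$ independent of $\mu$. First, $p_I\E\theta(U_{I^c}y/z)\le C\Theta(y)$ for all $y$. In case (a) this follows from $z^2\asymp p_I$, and in case (b) it is immediate. In case (c) we use $\E\theta(U_jy)\le C|y|^\alpha$, $\E U_M^\alpha<\infty$ and $1\ge p_I\bar F_j(z)\ge cp_Iz^{-\alpha}$.

The function $\mu(B(\cdot,V))/n_\rho$ is $U_{I^c}/z$ times an average of translates of $g_{V^I}$. By Jensen's inequality, the left-hand side of \eqref{eq:dom} is therefore at most
$$
Cq_I^{-1}\E G(V^I),\qquad\text{where }G(u)=\int\Theta(g_u(x))\,\diff x .
$$
Cut a plate into two pieces in a direction $i\in I$. Displaying only the $i$th variable, \eqref{eq:sub} gives $G(u_i)\le2G(y)+2G(u_i-y)$. Averaging over $y\in(0,u_i)$ yields $G(u_i)\le4\int_0^{u_i}G(y)\,\diff y/y$. Doing this in every direction of $I$, we obtain
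$$
\E G(V^I)\le C\int G(y)\prod_{i\in I}\PP(V_i>y_i)\frac{\diff y_i}{y_i}.
$$
The power tails give $\PP(V_i>y)\le Cq_iy^{-\gamma_i}$ for all $y>0$. This proves \eqref{eq:dom}.

\emph{Step 2: convergence.} Let $\mu\in\M_\Theta$. For almost every $u$ we have $\int\Theta(g_u-g_u*\phi_\eps)\diff x\to0$. This is convergence in $L^2$ or $L^\alpha$ in cases (a) and (c). In case (b) it follows from convergence in $L^1$ and $\Theta(y)\le C|y|$. The integral is at most $4G(u)$, so $\N(\mu-\mu_\eps)\to0$.

We have $|\Psi(ty)|\le C(1\vee t^2)\theta(y)$. By \eqref{eq:dom}, $\Jt(\mu-\mu_\eps)/n_\rho\to0$ in probability as $\eps\to0$, uniformly in $\rho$. Likewise, $X(\mu-\mu_\eps)\to0$. Convergence for $\mu$ now follows from convergence for the measures $\mu_\eps\in\M$.

\emph{Step 3: a bound for the mollified measures.} Now let $\mu$ be any finite signed measure with $\E|\Jt(\mu)|\le An_\rho$ along a subsequence. We must show that $\mu\in\M_\Theta$. By translation invariance and Fubini's theorem, $\E|\Jt(\mu_\eps)|\le\E|\Jt(\mu)|$. Fatou's lemma gives $\E|X(\mu_\eps)|\le A$.

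We use an elementary form of the relation between first moments and L\'evy measures; compare \cite{MR}. Let $\varphi$ be the characteristic function of $X(\mu_\eps)$. For $0<t\le1/(2A)$ we have $|\varphi(t)|\ge1/2$, so $-\log|\varphi(t)|\le2\,\E[1-\cos(tX(\mu_\eps))]$. Therefore
$$
\int_0^{1/(2A)}\frac{-\log|\varphi(t)|}{t^2}\,\diff t\le\pi A .
$$
The left-hand side is at least $c\N(\mu_\eps)$, where $c$ does not depend on $\eps$. This is clear in cases (a) and (c). In case (b) it follows from $\int_0^{1/(2A)}(1-\cos ty)t^{-2}\diff t\ge c\theta(y)$. So $\sup_\eps\N(\mu_\eps)<\infty$. Let $\eps\to0$ along a sequence. By Fatou's lemma,
$$
G_*(u)=\liminf_{\eps\to0}\int\Theta(\mu*\ell_u*\phi_\eps)\,\diff x
$$
is integrable with respect to $\prod_{i\in I}u_i^{-\gamma_i-1}\diff u_i$.

\emph{Step 4: absolute continuity.} In cases (a) and (c), weak compactness in $L^2$ or $L^\alpha$ shows that $\mu*\ell_u$ has a density whenever $G_*(u)<\infty$.

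In case (b) we have $I\ne\emptyset$ and $\Theta\ge ch$. Split $\mu*\ell_u*\phi_\eps$ according to whether its absolute value exceeds one. Along a subsequence realising $G_*(u)<\infty$, the small parts are bounded in $L^2$. The $L^1$-norms of the large parts have upper limit at most $CG_*(u)$. Passing to weak limits shows that the total variation $s(u)$ of the singular part of $\mu*\ell_u$ is at most $CG_*(u)$. Hence
$$
\Sigma=\int s(u)\prod_{i\in I}u_i^{-\gamma_i-1}\diff u_i<\infty .
$$
Halving the plate in one direction $i$ gives $s(u_i)\le2s(u_i/2)$, and so $\Sigma\le2^{1-\gamma_i}\Sigma$. As $\gamma_i>1$, we conclude that $\Sigma=0$.

In all cases $\mu*\ell_u$ has a density $g_u$ for almost every $u$. By continuity in total variation, this holds for every $u$. Since $g_u*\phi_\eps\to g_u$ almost everywhere, Fatou's lemma gives $G\le G_*$. Thus $\N(\mu)<\infty$.
\end{proof}

\subsection{The examples}\label{sec:examples}
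\paragraph{Remark~\ref{rem:plane}.} The first and third rows follow directly from Theorems~\ref{thm:low}(i) and~\ref{thm:high}. In the second row, \eqref{eq:z} reads $z^2\sim cp\log(z\wedge T_2)$, and hence $2\log z\sim\log p$. In the last row put $\alpha=\eta_1$ and $T=1/\rho$. Then $\E U_j^\alpha=\infty$, $z\to\infty$ and $z/T^2\to0$. We have
$$
\PP(W_1W_2>z)=\E[\bar F_2(z/W_1);W_1>z/T]\sim cz^{-\alpha}\Delta,\qquad\Delta=\log(z\wedge(T^2/z)).
$$
Indeed, for fixed $A$ the part $W_1>z/A$ is $O(z^{-\alpha})$, while $\E[W_1^\alpha;z/T<W_1\le z/A]\sim\alpha c_1\Delta$. Theorem~\ref{thm:low}(i) gives $z^\alpha\sim c\lambda\Delta$. Consequently, $\log(\lambda\wedge(1/p'))=\alpha\Delta+O(\log\Delta)$.

\paragraph{Remark~\ref{rem:mix}.} Here $I=\emptyset$ and $K=\{1,2\}$. For $A\ge0$ and large $t$,
\begin{align*}
\PP(U_1U_2>t,\,U_1\wedge U_2>A)&\le2\,\E[\bar F_1(t/U_1);A<U_1\le\sqrt t\,]+\bar F_1(\sqrt t)^2\\
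&\le C\bar F_1(t)\big(\E[U_1^\alpha;U_1>A]+(\log t)^{-2}\big).
\end{align*}
Since $\E U_1^\alpha<\infty$, the case $A=0$ gives $R_K(t)\le C\bar F_1(t)$. Also $R_K(t)\ge c\bar F_1(t)$ for $t\le T_1$. Hence $\lambda q_1\to a$ implies $z\asymp T_1$, so $\{1\}\in\mathcal L$ along subsequences.

Letting $A\to\infty$ shows that $\Gamma$-almost everywhere one edge is short. If $\rho_1=\rho_2$, the other edge is then long, so $\kappa=0$. For $\rho_1=\rho_2$ and $\lambda q_1\to0$ or $\infty$, the set $\mathcal L$ is empty. If $\rho_2=o(\rho_1)$, the boxes with $U_1\asymp1$ and $U_2\asymp z$ have positive limiting mass. Their second edge is medium, so $\kappa>0$.

\paragraph{Failure of Theorem~\ref{thm:opt} without power tails.} Let $d=1$ and $\bar F_1(t)\sim t^{-\alpha}(\log t)^{-2}$ with $1<\alpha<2$. Let $f\ge0$ be supported in $[0,1]$ with $|\{f>t\}|\sim t^{-\alpha}(\log t)^{-3/2}$. Then $f\in L^1\cap L^\alpha$. In the low intensity regime, $\lambda\bar F_1(z)\asymp1$. If $\rho_1\to0$ fast enough relative to $\lambda$, the L\'evy measure of $\Jt(\mu)/(\rho_1z)$ gives $(1,\infty)$ a mass of at least
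$$
c\lambda\,|\{f>2z\}|\asymp(\log z)^{1/2}\to\infty .
$$
So these random variables are not even tight.

\begin{thebibliography}{99}
\bibitem{AS} F. Aurzada and S. Schwinn. Scaling limits for a random boxes model. \emph{Adv. in Appl. Probab.} 51 (2019). arXiv:1806.11029.
\bibitem{BDW} H. Bierm\'e, O. Durieu and Y. Wang. Generalized operator-scaling random ball model. arXiv:1807.00214, 2018.
\bibitem{BEK} H. Bierm\'e, A. Estrade and I. Kaj. Self-similar random fields and rescaled random balls models. \emph{J. Theoret. Probab.} 23 (2010).
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{Br} L. Breiman. On some limit theorems similar to the arc-sin law. \emph{Theory Probab. Appl.} 10 (1965).
\bibitem{BD} J.-C. Breton and C. Dombry. Rescaled weighted random balls models and stable self-similar random fields. \emph{Stochastic Process. Appl.} 119 (2009).
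\bibitem{CS} A. Chakrabarty and G. Samorodnitsky. Understanding heavy tails in a bounded world or, is a truncated heavy tail heavy or not? \emph{Stoch. Models} 28 (2012).
\bibitem{Cl} D. B. H. Cline. Convolution tails, product tails and domains of attraction. \emph{Probab. Theory Related Fields} 72 (1986).
\bibitem{EG} P. Embrechts and C. M. Goldie. On closure and factorization properties of subexponential and related distributions. \emph{J. Austral. Math. Soc. Ser. A} 29 (1980).
\bibitem{Fe} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, second edition. Wiley, 1971.
\bibitem{KLNS} I. Kaj, L. Leskel\"a, I. Norros and V. Schmidt. Scaling limits for random fields with long-range dependence. \emph{Ann. Probab.} 35 (2007).
\bibitem{KT} I. Kaj and M. S. Taqqu. Convergence to fractional Brownian motion and to the Telecom process: the integral representation approach. In \emph{In and Out of Equilibrium 2}. Birkh\"auser, 2008.
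\bibitem{MR} M. B. Marcus and J. Rosi\'nski. $L^1$-norm of infinitely divisible random vectors and certain stochastic integrals. \emph{Electron. Commun. Probab.} 6 (2001).
\bibitem{PS} V. Pilipauskait\.e and D. Surgailis. Anisotropic scaling of the random grain model with application to network traffic. \emph{J. Appl. Probab.} 53 (2016).
\end{thebibliography}

\end{document}
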